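# Higgs Exchange Closes the Strong-Coupling Window of a Screened $B-L$ Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a $B-L$ gauge boson gets its mass from the Higgs mechanism, matter raises the Higgs field and shortens the range of the force. Earlier analyses concluded that fifth-force bounds therefore lapse at large gauge coupling $g$. We show that they do not. The displaced Higgs field mediates a force of its own, which is quadratic in the charge density and independent of $g$. For a small Higgs self-coupling it gives MICROSCOPE an Eötvös parameter above $10^{-13}$, more than ten times the measured limit. We also prove a ceiling on the in-medium vector mass for any arrangement of sources. With laboratory force and neutron data, these results exclude $2\times10^{-22}\lesssim g\lesssim10^{-5}$ for vacuum masses below $10^{-8}$ eV and every perturbative, radiatively stable self-coupling.

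***Introduction*** — A light gauge boson coupled to $B-L$ exerts a force proportional to neutron number. Tests of the equivalence principle limit its coupling to $g\lesssim10^{-25}$ at long range [1,2]. That limit treats the boson mass as a constant. If the mass comes from the Higgs mechanism, it grows near the Earth and the force becomes short-ranged [3,4].

Two analyses concluded that this reopens large couplings. Nelson and Walsh [3] estimated that isolated laboratory bodies would attract each other strongly through their scalar clouds. They argued, however, that near the Earth the force escapes detection if the vector range is below $0.1\,\mu$m and the scalar screening length exceeds a few hundred metres.

Costa, Shkerin and Thomlinson [4] recently mapped the screening regimes and recast the current data. For a light Higgs they found that MICROSCOPE loses sensitivity at $g\gtrsim10^{-24}$, and the Röt-Wash experiment [5] at $g\gtrsim10^{-17}$. They left open the screening of local sources, and with it the upper boundary of the excluded region.

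In this *Letter* we address both questions. The main new ingredient is the self-energy of a test mass. It depends on the local Higgs field, so the mass is pulled along the Higgs gradient even where the vector field of the source has died out. We find that existing data exclude

$$2\times10^{-22}\lesssim g\lesssim10^{-5}\tag{1}$$

for a vacuum mass $m_V\lesssim10^{-8}$ eV and any perturbative quartic coupling $\lambda\gtrsim g^4$. The last condition is radiative stability. The upper end of (1) reflects our treatment of matter as a continuum, not a loss of experimental sensitivity.

The field ceilings below are exact inequalities. The comparisons with data use a spherical Earth, flat ground and expansions whose small parameters we evaluate. No numerical solution is used.

***Abelian Higgs Model*** — We adopt the model of Ref. [4],

$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+|D_\mu\phi|^2-\tfrac\lambda4(|\phi|^2-v^2)^2-gA_\mu J^\mu ,$$

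with a Higgs field of unit charge and $m_V=\sqrt2gv$. As there, we consider static, vortex-free fields around an isolated Earth.

Let $f=|\phi|>0$ and let $\rho$ be the neutron number density. Define the potential energy per unit charge $U=gA^0$, the local vector mass $m=\sqrt2gf$, and $\kappa=\lambda/4g^2$. The parameter $\tilde g$ of Ref. [4] is $1/(2\sqrt\kappa)$. The field equations are

$$-\Delta U+m^2U=g^2\rho,\tag{2}$$

$$-\Delta m+\kappa(m^2-m_V^2)\,m=U^2m,\tag{3}$$

with $U\to0$ and $m\to m_V$ at infinity. The maximum principle gives $U\ge0$ and $m\ge m_V$.

When $m_V$ is negligible, the solution in uniform matter is [3,4]

$$\bar U=\Big(\frac{\lambda\rho}{4}\Big)^{1/3},\qquad \bar f=\Big(\frac{\rho^2}{2\lambda}\Big)^{1/6},\qquad \bar m=\sqrt2g\bar f=\frac{\bar U}{\sqrt\kappa}.\tag{4}$$

We write $U_*,f_*,m_*$ for these values at the largest terrestrial neutron density, $\rho_*=8.2\times10^{24}\,{\rm cm}^{-3}$ (osmium). Numerically,

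$$U_*=1.27\times10^8\,\lambda^{1/3}\,{\rm cm}^{-1}=2.5\,\lambda^{1/3}\,{\rm keV},\qquad m_*=2.54\times10^8\,g\lambda^{-1/6}\,{\rm cm}^{-1}.$$

For $\lambda\ge g^4$ and $g\le10^{-5}$ we have $m_*^{-1}\ge1.8$ nm. This is well above the atomic spacing, so $\rho$ can be treated as smooth.

We also need the fields at the flat boundary of a half-space. In one dimension, Eqs. (2) and (3) with $m_V=0$ conserve

$$\tfrac12m'^2-\tfrac12U'^2+\tfrac12m^2U^2-\tfrac14\kappa m^4-g^2\rho U$$

on each side. This quantity vanishes outside and equals $-\tfrac34g^2\rho\bar U$ inside. The fields and their derivatives are continuous, so at the surface

$$U_s=\tfrac34\bar U\tag{5}$$

for every $\kappa$.

Finally, let $\ell=1/m$ denote the vector range in a laboratory on the ground. Table I divides the parameter space into six regions, which we exclude in turn.

**Table I.** Regions covering all $g$ and $\lambda$, and the probe used for each.

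| Region | Quartic | Vector range | Probe |
|---|---|---|---|
| A | $\lambda\le10^{-43}$ | $\ell\le10\,\mu$m | MICROSCOPE, Higgs exchange |
| B | $10^{-43}\le\lambda\le10^{-34}$ | $\ell\le10\,\mu$m | Röt-Wash, Higgs exchange |
| C | $\lambda\ge10^{-34}$ | $m_*^{-1}\le3$ mm | Neutron optics |
| D | $\lambda\ge10^{-34}$ | 3 mm $\le m_*^{-1}\le10$ m | Inverse-square law |
| E | any | $m_*^{-1}\ge10$ m | Röt-Wash, vector exchange |
| F | $\lambda\le10^{-34}$ | $m_*^{-1}\le10$ m, $\ell\ge10\,\mu$m | Proca limits at mass $1/\ell$ |

***Ceilings in matter*** — The surroundings of an experiment are irregular, so we first derive bounds that do not depend on them. They are a priori estimates in the spirit of Keller and Osserman [6].

Set $J=g^2\rho_*$ and $K=\max(1,\kappa)$. For any density with $0\le\rho\le\rho_*$, we claim that everywhere

$$U\le1.83\,(KJ)^{1/3},\tag{6}$$

$$m^2\le m_V^2+c\,m_*^2,\qquad c=\begin{cases}1+7\kappa^{1/3},&\kappa<1,\\ 3.4,&\kappa\ge1.\end{cases}\tag{7}$$

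To prove (6), multiply Eq. (3) by $\psi^2/m$, where $\psi$ is any decaying function, and integrate by parts. Since $\nabla m\cdot\nabla(\psi^2/m)\le|\nabla\psi|^2$,

$$\int\psi^2U^2\le\int|\nabla\psi|^2+\kappa\int\psi^2(m^2-m_V^2).\tag{8}$$

Next multiply Eq. (2) by $\chi^2U$, with $\chi=e^{-|x-x_0|/b}$. This gives

$$\int|\nabla(\chi U)|^2+\int\chi^2m^2U^2=\int U^2|\nabla\chi|^2+g^2\int\chi^2\rho U.$$

Take $\psi=\chi U$ in (8), and let $\langle\cdot\rangle$ be the average with weight $\chi^2$. The two relations combine to

$$\langle U^4\rangle\le K\big(\langle U^2\rangle/b^2+J\langle U\rangle\big).$$

Put $U_0=(KJ)^{1/3}$, $b^2=K/U_0^2$ and $z=\langle U^4\rangle^{1/4}/U_0$. Hölder's inequality then gives $z^3\le z+1$, so $z\le1.325$. By Eq. (2), $U+J|x-x_0|^2/6$ is subharmonic. Also $\langle|x-x_0|^2\rangle=3b^2$. Therefore

$$U(x_0)\le\langle U\rangle+Jb^2/2\le(1.325+0.5)\,U_0,$$

which is (6).

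To prove (7), note that $m_*^2=J^{2/3}\kappa^{-1/3}$. At a maximum of $m$, Eq. (3) gives $\kappa(m^2-m_V^2)\le U^2$. For $\kappa\ge1$, this and (6) give (7).

For $\kappa<1$, consider $Z=m^2+2U^2$. The field equations imply

$$\tfrac12\Delta Z\ge\kappa m^2(m^2-m_V^2)+m^2U^2-2JU\ge\kappa m^2(m^2-m_V^2)-J^2/m^2.$$

At a maximum of $Z$ we thus have $\kappa m^4(m^2-m_V^2)\le J^2$, and so $m^2\le m_V^2+m_*^2$ at that point. Adding the bound (6) on $2U^2$ gives $Z\le m_V^2+(1+7\kappa^{1/3})m_*^2$ everywhere. This proves (7).

The constant $c$ never exceeds 8, and it tends to its optimal value 1 for a light Higgs. The maximum principle gives a useful corollary: $U$ is at least the Proca potential of the same sources with mass $(m_V^2+cm_*^2)^{1/2}$.

***Higgs exchange*** — The static energy is

$$E=\int\Big[|\nabla f|^2+\tfrac\lambda4(f^2-v^2)^2+\tfrac12\rho U\Big].$$

Suppose the vector range is short compared with the size of the bodies and the scale on which $f$ varies. Then Eq. (2) gives $U=\rho/2f^2$, the last term becomes $\rho^2/4f^2$, and

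$$-\Delta f+\tfrac\lambda2(f^2-v^2)f=\frac{\rho^2}{4f^3}.\tag{9}$$

The gauge coupling has dropped out. Increasing $g$ cannot weaken any effect that follows from this equation.

Consider a body of mass density $\varrho$ with $Y$ neutrons per atomic mass unit $m_u$, and define $X=Y^2\varrho$. Its self-energy per unit mass is $X/(4m_u^2f^2)$. If it is too small to disturb $f$, it accelerates by

$$\mathbf a=\frac{X}{2m_u^2}\frac{\nabla f}{f^3}.\tag{10}$$

This violates the equivalence principle strongly. Between common test materials $Y$ differs by about 10%, whereas $X$ can differ severalfold.

Three facts control the corrections.

First, a body of volume $\mathcal V$ and surface area $\mathcal A$ has self-energy $(g^2\rho^2/2m^2)(\mathcal V-\mathcal A/2m+\dots)$. Differentiating with respect to $m$ shows that (10) is reduced by the fraction $3\mathcal A/(4m\mathcal V)$.

Second, Eq. (9) shows that a body disturbs $f$ by at most

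$$\delta f/f\le U^2b^2/2.\tag{11}$$

Here $U=\rho/2f^2$ inside the body, and $b$ is the radius of a ball of equal volume.

Third, at a flat boundary $U$ is half its interior value, so $U_s=\rho/4f_s^2$. Equation (5) then fixes the Higgs field on the ground, when the screening length $1/\bar U$ is small compared with the Earth:

$$f_s^2=\tfrac23\bar f^2.\tag{12}$$

***MICROSCOPE*** — We begin with region A. Outside the Earth, Eq. (9) makes $r(f-v)$ convex. Since $f\to v$, this function cannot increase. We check below that $v/f=m_V/m<10^{-4}$ up to the orbit, so we drop $v$. Writing $f_R$ for the field at the Earth's radius $R$,

$$-f'\ge f/r,\qquad f\le f_RR/r.\tag{13}$$

Let $r_0<R$ be the largest radius at which $f'=0$. Then $f\ge f_R$ for $r_0<r<R$. Integrating Eq. (9) over this shell gives

$$Rf_R\le-R^2f'(R)\le\frac{1}{16\pi f_R^3}\int\rho^2d^3x\le\frac{\rho_cN}{16\pi f_R^3}.$$

Here $N\le1.9\times10^{51}$ is the Earth's neutron number, and $\rho_c\le4.3\times10^{24}\,{\rm cm}^{-3}$ is its central neutron density [7]. Thus, independently of $g$ and $\lambda$,

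$$f_R\le\Big(\frac{\rho_cN}{16\pi R}\Big)^{1/4}=2.25\times10^{16}\,{\rm cm}^{-1}=0.44\ {\rm TeV}.\tag{14}$$

The platinum and titanium alloy test masses have $\varrho=19.97$ and $4.42\ {\rm g/cm^3}$ [8], and $Y=0.596$ and $0.540$. Hence $X_{\rm Pt}-X_{\rm Ti}=5.8\ {\rm g/cm^3}$. The force (10) points towards the Earth, so it appears at the frequency and phase of an equivalence-principle signal.

At the orbital radius $r=7080$ km, Eqs. (10), (13) and (14) give

$$|\eta|\ge\frac{(X_{\rm Pt}-X_{\rm Ti})\,r^3}{2m_u^2f_R^2R^2\,GM_\oplus}\ge1.4\times10^{-13}.\tag{15}$$

No parameter of the model appears in this floor. Its size is set by $1/(GM_\oplus m_u)=4.8\times10^{-14}$. The measured value is $\eta=(-1.5\pm2.3\pm1.5)\times10^{-15}$ [1], so $|\eta|<7\times10^{-15}$ at $2\sigma$.

It remains to check that (10) applies in orbit. Outside the Earth, $y=rf$ obeys $y''\le\lambda y^3/2R^2$. Comparison with the solution of the corresponding equality gives, at altitude $L=710$ km,

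$$f\ge\frac Rr\,\frac{f_R}{1+\sqrt\lambda f_RL/2}.\tag{16}$$

In regions A and B, $c-1\lesssim10^{-3}$, so (7) gives $f_R\le f_*$. In region A this means $\sqrt\lambda f_RL/2\le30$. The vector range in orbit is therefore below $35\ell\le0.35$ mm, which also justifies dropping $v$.

The test masses have $\mathcal A/\mathcal V\simeq0.5\ {\rm mm}^{-1}$ [8], so the surface correction is at most about 13%. They face silica cylinders of neutron density $\rho'$ across gaps $d=0.6$ mm [9]. This adds an energy $g^2\rho\rho'\mathcal Ae^{-md}/2m^3$, which changes either force by less than 4%.

The satellite also disturbs $f$. By the comparison principle for Eq. (9), $f$ decreases with $\lambda$, so the worst case is $\lambda=10^{-43}$. There Eqs. (12) and (16) give $f\ge7\times10^{13}\,{\rm cm}^{-1}$ in orbit, even for an Earth with the density of water. If the whole satellite were platinum, it would have $U\le7.3\times10^{-4}\,{\rm cm}^{-1}$ and $b\simeq16$ cm. Equation (11) then gives $\delta f/f<10^{-4}$. To leading order this disturbance is static in the satellite frame and produces no signal.

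After these corrections $|\eta|>10^{-13}$. Region A is excluded by more than a factor of ten.

***Röt-Wash*** — In region B the Higgs field is nearly uniform across a laboratory, and small bodies exchange Higgs quanta on this background. By Eq. (9), an attractor of mass $M$ produces

$$\delta f=\frac{MX}{16\pi m_u^2f^3r}.$$

The resulting force has the same shape as gravity.

Röt-Wash compared the accelerations of copper and lead towards a three-ton uranium attractor. It found $a_{\rm Cu}-a_{\rm Pb}=(1.0\pm2.8)\times10^{-13}\,{\rm cm/s^2}$, while the gravitational acceleration was $a_G=9.2\times10^{-5}\,{\rm cm/s^2}$ [5]. Thus $|\Delta a|/a_G<7.2\times10^{-9}$ at $2\sigma$.

Using (10) and the ceiling $f^6\le\rho_*^2/2\lambda$, the prediction is

$$\frac{|\Delta a|}{a_G}=\frac{(X_{\rm Pb}-X_{\rm Cu})X_{\rm U}}{32\pi Gm_u^4f^6}\ge\frac{\lambda\,(X_{\rm Pb}-X_{\rm Cu})X_{\rm U}}{16\pi Gm_u^2\,(m_u\rho_*)^2}\ge1.5\times10^{35}\,\lambda.\tag{17}$$

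We used $4\pi Gm_u^2=7.3\times10^{-38}$, $m_u\rho_*=13.6\ {\rm g/cm^3}$, $X_{\rm U}\ge7.0\ {\rm g/cm^3}$ and $X_{\rm Pb}-X_{\rm Cu}\ge1.2\ {\rm g/cm^3}$. The last figure is 1.5 for the pure metals, and the lower value allows for 8% antimony in the lead. The prediction exceeds the limit for all $\lambda\ge5\times10^{-44}$.

The linear treatment is least accurate at $\lambda=10^{-34}$. For ground of density $2\ {\rm g/cm^3}$, Eq. (12) gives $U\le4.3\times10^{-3}\,{\rm cm}^{-1}$ in the uranium. With $b\simeq33$ cm, Eq. (11) gives $\delta f/f\lesssim1\%$. The Higgs mass squared in the surroundings is $3\lambda f^2/2+3U^2$, which corresponds to a range of about 10 m or more. The attractor is only about half a metre away.

These corrections are of order 10% at most, and at this $\lambda$ the signal (17) is $10^9$ times the limit. Region B is excluded.

The window of Ref. [3] requires $1/\bar U\gtrsim300$ m in rock, that is $\lambda\lesssim10^{-37}$. In the Higgs phase it lies inside regions A and B. Laboratory bodies there barely perturb the condensate, as argued in Ref. [3], but the perturbation is large enough to be measured.

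***Neutron optics*** — At larger $\lambda$ macroscopic bodies act nonlinearly on $f$. A neutron, however, remains a test charge, and $U$ adds directly to its optical potential.

A gravity refractometer measures that potential through the height from which neutrons can fall onto a liquid mirror and still be totally reflected [10]. For liquid lead the potential is about 76 neV. The nuclear contribution is fixed separately by transmission at eV energies, where the momentum transfer is much larger than $m$.

Comparing the two is a known way to bound new forces [11,12]. The conservative analysis of Ref. [12] limits an extra forward scattering length to $6\times10^{-4}A$ fm for mass number $A$. For liquid lead this corresponds to 1 neV.

Treat the mirror as a half-space with $\rho=3.9\times10^{24}\,{\rm cm}^{-3}$. The corollary to (7) bounds the potential at its surface, whatever else is nearby. In region C, $m_V$ is negligible and $\sqrt\kappa=U_*/m_*\le U_*\times3$ mm. Therefore

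$$U_s\ge\frac{g^2\rho}{2cm_*^2}=\frac{\rho}{2\rho_*}\frac{U_*}{c}\ge\frac{0.23\,U_*}{1+7(U_*\times3\,{\rm mm})^{2/3}}.\tag{18}$$

The right side increases with $\lambda$ and equals 2.6 neV at $\lambda=10^{-34}$.

What is measured is the difference between $U_s$ and the potential along the evacuated flight path, many vector ranges from the walls. For $\kappa\ll1$ the latter is exponentially small. For $\kappa\gtrsim10^{-2}$ it can fall as slowly as the inverse distance [4]. In that case, however, Eq. (5) gives $U_s\gtrsim3\,\mu$eV, dozens of times the entire measured potential. Region C is excluded.

***Longer ranges*** — In the remaining regions the vector force itself is visible. To see how local screening affects it, linearize Eqs. (2) and (3) about the laboratory background and eliminate $\delta m$:

$$\big[-\Delta+m^2+4mU\,\mathcal D^{-1}mU\big]\delta U=g^2\delta\rho,\qquad \mathcal D=-\Delta-U^2+\kappa(3m^2-m_V^2).\tag{19}$$

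Inequality (8) states that $\mathcal D\ge2\kappa m^2$. The third term in (19) therefore lies between 0 and $2U^2/\kappa$.

For $\kappa\ge1$, Eqs. (6) and (7) bound the two medium terms together by about $m_V^2+10m_*^2$. For $\kappa<1$ we have $U\le1.83\,m_*$, so $\mathcal D\simeq k^2$ at wave numbers $k\gg m_*$. The third term is then of order $m_*^4/k^2$, and the same bound holds.

An experiment working at wave number $k$ thus sees the unscreened Coulomb force, with fractional corrections of order

$$(m_V^2+10m_*^2)/k^2.\tag{20}$$

The ceilings hold for every position of the attractor, so this conclusion extends to finite displacements.

In region E, Röt-Wash has $k\sim2\ {\rm m}^{-1}$ and (20) is about 3%. The signal is

$$\frac{|\Delta a|}{a_G}=\frac{g^2(Y_{\rm Pb}-Y_{\rm Cu})Y_{\rm U}}{4\pi Gm_u^2}.$$

With $Y_{\rm Pb}-Y_{\rm Cu}\ge0.057$ and $Y_{\rm U}=0.61$, this requires $g<1.3\times10^{-22}$. This is the origin of the lower end of (1).

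In region D we use the inverse-square test of Ref. [13]. Its 120-fold pattern has a diameter of 52 mm, so $k\ge4.6\ {\rm mm}^{-1}$ and (20) is at most about 5%. The conditions defining D imply $g\ge8\times10^{-18}$. The force between the platinum test bodies, relative to gravity, is then

$$|\alpha|=\frac{g^2Y^2}{4\pi Gm_u^2}>300.$$

The measured torques agree with Newtonian gravity at the percent level, so D is excluded.

In region F, the estimates made for region B show that $f$ is uniform across an apparatus to a few percent. A longer vector range only reduces the self-potential of a body. The third term in (19) is smaller than $m^2$ by $4U^2/k^2\ll1$. The Proca limits therefore apply with mass $1/\ell$, as noted in Ref. [4] for the gradient regime.

For $\ell\ge1$ m, Röt-Wash again requires $g<2\times10^{-22}$. For $\ell\le1$ m we have $f\le0.45$ TeV. This follows from (14) when $\lambda\le10^{-43}$, allowing for $v/f\le0.05$, and from (7) when $\lambda\ge10^{-43}$. Since $g=1/(\sqrt2f\ell)$ and $Y\ge0.5$,

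$$|\alpha|\ge0.3\,(1\ {\rm m}/\ell)^2.\tag{21}$$

The published limits are $|\alpha|<1.4\times10^4$ at $10\,\mu$m [14], $|\alpha|<1$ from $39\,\mu$m to 9 mm [13], and $|\alpha|\lesssim10^{-2}$ from there to 1 m [15]. All lie far below (21). Region F is excluded, which completes the derivation of (1).

***Discussion*** — We have shown that Higgs screening does not make the $B-L$ exclusion region two-sided at large coupling. The condensate that removes the vector force carries a force of its own, and the ceilings (7) and (14) prevent that force from being small. The exclusion continues twelve orders of magnitude beyond $g\sim10^{-17}$, where the Röt-Wash bound of Ref. [4] ends. It covers both heavy and light Higgs fields, and it closes the window of Ref. [3] in the Higgs phase.

Stellar cooling may constrain part of the same region. Those bounds are themselves affected by screening [3], and we have not used them.

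The floor (15) is more general than the model. Its derivation uses only that the Higgs potential increases for $f>v$, provided the vector range in orbit is short and the satellite barely disturbs $f$. For a Higgs field of charge $q$ the floor is divided by $q$. For the $L_e-L_\mu$ and $L_e-L_\tau$ forces, $Y$ counts electrons, and the same calculation gives $|\eta|\ge5\times10^{-14}$ before surface corrections. As with chameleon scalars [16], orbit is a favourable place to look, but here the signal follows the density of the test mass. Two bodies of equal composition and different density would isolate it.

Several questions remain. The narrow window $10^{-24}\lesssim g\lesssim10^{-23}$ found in Ref. [4] lies below (1). The vector range there is tens to hundreds of kilometres, test masses have negligible self-energy, and we do not close it. The conclusions of Ref. [4] on neutron star binaries are also unchanged. We have not treated vacuum masses above $10^{-8}$ eV or the unbroken phase considered in Ref. [3]. Finally, ranges comparable to the atomic spacing require a treatment of the condensate around individual nuclei.
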